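\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}
\newtheorem{procedure}{Procedure}
\renewcommand{\thecondition}{\Alph{condition}}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathsf{P}}
\newcommand{\ep}{\mathsf{E}}
\newcommand{\hrho}{\widehat{\rho}}
\newcommand{\hTheta}{\widehat{\Theta}}
\newcommand{\htheta}{\widehat{\theta}}
\newcommand{\tod}{\overset{\mathcal D}{\to}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof of the Efficiency of Doubly Adaptive\\[4pt] Biased Coin Designs for Multiple Treatments}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zhang (2026) showed that a multi-treatment response-adaptive design attains the Cram\'er--Rao bound on the allocation variance whenever its pull towards the estimated target has a diverging slope. He deduced that certain doubly adaptive biased coin designs are both efficient and as random as their target allows. His proof uses stochastic approximation, strong approximation of martingales and Gaussian comparison. We give a short proof that uses none of these. Its core is one pathwise inequality, which bounds the largest gap between the allocation counts and their estimated targets by the modulus of continuity of the noise. Donsker's theorem and Hoeffding's inequality then give the functional central limit theorem, with only finite second moments assumed. The almost sure Gaussian approximation is recovered at the end from the i.i.d.\ case.
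\end{abstract}

\section{Introduction}

In a response-adaptive trial, the chance that a patient receives each treatment is revised as outcomes accumulate. The aim is to steer the allocation proportions towards a target that depends on unknown parameters, with little variability and without making the assignments easy to guess.

\smallskip
{\em 1.1. Variability and efficiency}. \cite{HR03} linked the variability of the allocation to a loss of power, and \cite{HRZ06} found a lower bound for this variability. A design that reaches the bound is called efficient. The doubly adaptive biased coin design of \cite{HZ04} does not reach it. The ERADE of \cite{HZH09}, an extension of the coin of \cite{Efron71}, reaches it for two treatments. Multi-treatment versions were given by Zhang in 2024 (see the account in \citealp{Zhang26}), by \cite{AHZ25} and by \cite{YDK26}. \cite{BFZ26} give a nonparametric version.

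\smallskip
{\em 1.2. Selection bias}. These rules cut the probability of an over-represented treatment by a fixed factor, which costs randomness. \cite{Zhang26} proved a general efficiency theorem in which the correction may tend to zero, provided it is large compared with the deviation being corrected. The theorem covers continuous allocation functions, and so yields efficient designs with optimal selection bias and entropy. A continuous design for this purpose already appears in the survey of \cite{Zhang14}.

\smallskip
{\em 1.3. Earlier proofs}. The difficulty is to show that the allocation counts stay within $o_P(\sqrt n)$ of their estimated targets. \cite{HZH09} and \cite{YDK26} do this at a fixed time, for twice differentiable targets, by looking back to the last time a treatment was not over-represented. Their argument uses a correction bounded away from zero, so it does not apply to the continuous designs.

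The only proof of the general theorem known to us is that of \cite{Zhang26}. It obtains consistency from a stochastic approximation lemma and preliminary rates from a weighted recursion. It then replaces the estimation error by a Brownian motion, using a strong approximation theorem for martingales. Finally it bounds the weighted sums in the recursion by a covariance calculation with Slepian's lemma, and by Burkholder's inequality on geometric blocks.

\smallskip
{\em 1.4. Objectives and organization of this paper}. We keep the last-exit idea of \cite{HZH09} but change the level. Take the largest deviation over all treatments and all times up to $n$, and look back to the last time it was at most \emph{half} as large. In between, the deviation is comparable to its maximum. The restoring force therefore dominates both the coupling between treatments and the error in the estimated target, and acts like a constant drift. So the noise must have produced half of the maximum in a short time. Lemma~\ref{lem:key} makes this precise.

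Controlling a strongly attracted process by the oscillation of its noise is a familiar device in state space collapse for queues \citep{Reiman84}. The designs and the limit theorems are Zhang's. The contributions here are the following.
\begin{description}
\item[\rm (a)] We give self-contained short proofs of his general efficiency theorem and its functional form (Theorems 3.1, 3.2 and 6.3 of \citealp{Zhang26}), and of his theorems on doubly best designs (Theorems 5.1 and 5.2 there). One remainder term in his Theorem 6.3 has to be corrected; see Remark~\ref{rem:slip}.
\item[\rm (b)] We reduce the moment assumption from $2+\epsilon$ to $2$ in every conclusion that does not involve a coupling with a Brownian motion.
\end{description}

Section~\ref{sec:assump} fixes the model and Section~\ref{sec:eff} states the efficiency theorem. Section~\ref{sec:best} treats the doubly best designs. Section~\ref{sec:asym} states the general asymptotic properties, which are proved in the Appendix.

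\section{General assumptions}\label{sec:assump}

Vectors are rows and $\|\cdot\|$ is the maximum norm. There are $K\ge2$ treatments. Let $X_{m,k}$ indicate that patient $m$ receives treatment $k$, and put $X_m=(X_{m,1},\dots,X_{m,K})$ and $N_m=\sum_{j\le m}X_j$. The response of patient $m$ to treatment $k$, or a function of it, is $\xi_{m,k}\in\mathbb R^d$. Its law does not depend on $m$.

Let $\mathscr F_m$ be the history of the first $m$ patients. The vector $(\xi_{m+1,1},\dots,\xi_{m+1,K})$ is independent of $(\mathscr F_m,X_{m+1})$, and the allocation probabilities are $p_m=\ep[X_{m+1}\mid\mathscr F_m]$.

The unknown parameter is $\Theta=(\theta_1,\dots,\theta_K)$, with estimator $\hTheta_m=(\htheta_{m,1},\dots,\htheta_{m,K})$. As usual, $\htheta_{m,k}$ is computed from the responses to treatment $k$, so it changes only when that treatment is used. The target is $v=\rho(\Theta)$ and its estimate is $\hrho_m=\rho(\hTheta_m)$.

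\begin{condition}\label{conA}
The map $\rho:\mathbb R^{Kd}\to(0,1)^K$ is continuous, its coordinates sum to one, and it is differentiable at $\Theta$.
\end{condition}

\begin{condition}\label{conB}
For each $k$, $\ep\|\xi_{1,k}\|^2<\infty$ and $\ep\xi_{1,k}=\theta_k$. Almost surely on $\{N_{m,k}\to\infty\}$,
\[
\htheta_{m,k}=N_{m,k}^{-1}\sum_{j=1}^mX_{j,k}\xi_{j,k}+o(N_{m,k}^{-1/2}).
\]
\end{condition}

Write $\dot\rho$ for the $Kd\times K$ matrix of partial derivatives of $\rho$ at $\Theta$, and set
\[
V_k=\mathsf{Var}(\xi_{1,k}),\qquad V=\mathrm{diag}(V_1/v_1,\dots,V_K/v_K),\qquad \Sigma=\dot\rho'\,V\dot\rho .
\]

\section{Efficient randomized-adaptive designs}\label{sec:eff}

The deviation from the estimated target is
\[
D_m=N_m-m\hrho_m .
\]

\begin{condition}\label{conC}
There are constants $L_0\ge0$, $\lambda_0<1$ and random variables $\lambda_{m,k},\gamma_{m,k}$ such that, for $m\ge1$ and all $k$,
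\begin{equation}\label{eq:C}
m(p_{m,k}-\hrho_{m,k})\le\lambda_{m,k}D_{m,k}+\gamma_{m,k}\|D_m\|\qquad\text{whenever }D_{m,k}\ge L_0,
\end{equation}
and almost surely, for all $k$,
\begin{description}
\item[\rm (C1)] $\limsup_m\gamma_{m,k}\le0$ and $\limsup_m\lambda_{m,k}\le\lambda_0$;
\item[\rm (C2)] $\lambda_{m,k}\to-\infty$ on the event $\{N_m/m\to v,\ \hrho_m\to v\}$.
\end{description}
\end{condition}

Condition C$'$ is the same with $p_m-\hrho_m$ and $D_m$ replaced by their negatives. These are Zhang's conditions, and they do not depend on the choice of norm. Condition~C holds, for example, for the rules of Section~1.1, in which $p_{m,k}\le\alpha\hrho_{m,k}$ whenever $D_{m,k}>0$, with a fixed $\alpha<1$.

\begin{theorem}\label{th:normal}
Assume Conditions \ref{conA}, \ref{conB} and either \ref{conC} or C$\,'$. Then
\[
\sqrt n\,(N_n/n-v)\tod N(0,\Sigma)\qquad\text{and}\qquad\sqrt n\,(\hTheta_n-\Theta)\tod N(0,V).
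\]
If each $V_k$ is the inverse of the Fisher information $I_k$ for $\theta_k$, then $\Sigma$ equals the lower bound $\dot\rho'\,\mathrm{diag}\big((v_1I_1)^{-1},\dots,(v_KI_K)^{-1}\big)\dot\rho$ of \cite{HRZ06}.
\end{theorem}

The two limits are the case $t=1$ of Theorem~\ref{th:main}(b) below. The last assertion follows by substituting $V_k=I_k^{-1}$.

\section{Doubly asymptotically best designs}\label{sec:best}

The following two procedures of \cite{Zhang26} take $p_m=g(N_m/m,\hrho_m)$ for $m\ge1$.

\begin{procedure}\label{proc1}
Let $\psi:[0,\infty)\to[0,\infty)$ be non-decreasing and continuous at $1$, with $\psi(1)=1$. Suppose that one of its one-sided derivatives at $1$ is $+\infty$ and the other is finite. Put
\[
g_k(x,\rho)=\rho_k\psi(\rho_k/x_k)/\Psi,\qquad \Psi=\sum_j\rho_j\psi(\rho_j/x_j).
\]
\end{procedure}

When $x_j=0$ we read $\psi(\rho_j/x_j)$ as $\psi(+\infty)$. If this is infinite, the patient goes to an untried treatment, which happens only for $m<K$. Zhang's EDBCD is the case in which $\psi(y)=y^\gamma$ for $y\le1$ and $\psi(y)=1+\sqrt{y^{2\gamma}-1}$ for $y\ge1$, where $\gamma>0$.

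\begin{procedure}[EDBCD2]\label{proc2}
Let $0<\alpha<1$. Put $g(\rho,\rho)=\rho$ and, for $x\ne\rho$,
\[
g_k(x,\rho)=\rho_k-(x_k-\rho_k)\min_j\frac{\rho_j\wedge(1-\rho_j)}{|x_j-\rho_j|^\alpha}.
\]
\end{procedure}

Let $J_m$ indicate that an optimal guess of the $m$th assignment is correct, so that $\ep[J_m\mid\mathscr F_{m-1}]=\max_kp_{m-1,k}$. With $H(p)=-\sum_kp_k\log p_k$, the selection bias and the entropy of a design are
\[
SB_n=\frac1n\sum_{m=1}^n\ep J_m,\qquad Ent_n=\frac1n\sum_{m=1}^n\ep H(p_{m-1}).
\]
Since $\sum_{m\le n}\ep p_{m-1}=\ep N_n$, Jensen's inequality gives $SB_n\ge\max_k\ep N_{n,k}/n$ and $Ent_n\le H(\ep N_n/n)$. So among designs with $N_n/n\to v$ in probability, the limits $\max_kv_k$ and $H(v)$ cannot be improved.

\begin{theorem}\label{th:best}
Under Conditions \ref{conA} and \ref{conB}, Procedures \ref{proc1} and \ref{proc2} satisfy Condition \ref{conC} or C$\,'$, so Theorems \ref{th:normal} and \ref{th:main} apply to them. Moreover, almost surely,
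\[
p_n\to v,\qquad\frac1n\sum_{m=1}^nJ_m\to\max_kv_k,\qquad\frac1n\sum_{m=1}^nH(p_{m-1})\to H(v).
\]
In particular $SB_n\to\max_kv_k$ and $Ent_n\to H(v)$.
\end{theorem}

\noindent{\bf Proof.} {\em The slope.} Let $(x,\rho)\to(v,v)$, and write $\delta=\|x-\rho\|$ and $s_k=(g_k-\rho_k)/(x_k-\rho_k)$. For Procedure~\ref{proc2} we have $\|g-\rho\|\le\delta^{1-\alpha}$ and $s_k\le-\delta^{-\alpha}\min_j\rho_j\wedge(1-\rho_j)$. Thus $g\to v$ and $s_k\to-\infty$.

For Procedure~\ref{proc1}, continuity of $\psi$ at $1$ gives $\Psi\to1$ and $g\to v$. Suppose that the right derivative is the infinite one. Some $j$ has $\rho_j-x_j\ge\delta/K$, so its weight $\psi(\rho_j/x_j)$ is at least $\psi(1+\delta/K)$. Every weight is at least $1-O(\delta)$, because the left derivative is finite. Hence $(\Psi-1)/\delta\to+\infty$. For $x_k>\rho_k$ we have $g_k\le\rho_k/\Psi$, so eventually
\[
s_k\le-\rho_k(\Psi-1)/(\Psi\delta)\to-\infty .
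\]
If the left derivative is the infinite one, the same reasoning gives $(\Psi-1)/\delta\to-\infty$, and $s_k\to-\infty$ along $x_k<\rho_k$.

Take $L_0=1$ and $\gamma_{m,k}=0$. Let $\lambda_{m,k}=s_k(N_m/m,\hrho_m)$ when $D_{m,k}\ge1$ (when $D_{m,k}\le-1$ in the last case), and $\lambda_{m,k}=-m$ otherwise. Then \eqref{eq:C}, or its reflected form, holds, and so does (C2).

\smallskip
{\em Condition (C1).} For Procedure~\ref{proc2} this is clear, since $s_k\le0$. For Procedure~\ref{proc1} it follows from (C2) and Lemma~\ref{lem:cons}(i) once we show that $D_n=o(n)$ a.s. We use the quadratic function from Zhang's consistency proof, but sum its increments directly.

The ratio $g_k/\rho_k$ is a non-increasing function of $y_k=(x_k-\rho_k)/\rho_k$, so
\begin{equation}\label{eq:cheb}
\sum_k(g_k-\rho_k)y_k=\frac12\sum_{i,j}\rho_i\rho_j\Big(\frac{g_i}{\rho_i}-\frac{g_j}{\rho_j}\Big)(y_i-y_j)\le0 .
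\end{equation}
By \eqref{eq:id}, which holds for every design, almost surely $\hrho_m\to u\in(0,1)^K$ and $A_n:=\sum_{m<n}(p_m-u)=D_n+o(n)$. Therefore
\[
\sum_k\frac{A_{m+1,k}^2-A_{m,k}^2}{u_k}=2\sum_k(p_{m,k}-\hrho_{m,k})\frac{D_{m,k}}{\hrho_{m,k}}+o(m)\le o(m),
\]
by \eqref{eq:cheb}. Summing over $m<n$ gives $A_n=o(n)$, and hence $D_n=o(n)$.

\smallskip
{\em Randomness.} By Theorem~\ref{th:main}(a), $(N_n/n,\hrho_n)\to(v,v)$, so $p_n\to v$ a.s. The two averages now converge by Ces\`aro's lemma and the strong law for the bounded martingale differences $J_m-\max_kp_{m-1,k}$. Bounded convergence gives the limits of $SB_n$ and $Ent_n$. $\Box$

\section{General asymptotic properties}\label{sec:asym}

Below, $B$ denotes a $Kd$-dimensional standard Brownian motion. Then $W(t)=B(t)V^{1/2}\dot\rho$ is a Brownian motion with covariance matrix $\Sigma$.

\begin{theorem}\label{th:main}
Assume Conditions \ref{conA}, \ref{conB} and either \ref{conC} or C$\,'$.
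\begin{description}
\item[\rm (a)] Almost surely, $\hTheta_n\to\Theta$,
\[
\hrho_n-v=O\big(\sqrt{n^{-1}\log\log n}\big)\qquad\text{and}\qquad N_n-nv=O\big(\sqrt{n\log\log n}\big).
\]
\item[\rm (b)] We have $\max_{m\le n}\|N_m-m\hrho_m\|=o_P(\sqrt n)$. In the Skorohod space on $[0,1]$,
\[
n^{-1/2}\big(N_{\fl{nt}}-ntv,\ nt(\hTheta_{\fl{nt}}-\Theta)\big)\tod\big(W(t),\,B(t)V^{1/2}\big).
\]
\item[\rm (c)] Suppose also that $\ep\|\xi_{1,k}\|^{2+\epsilon}<\infty$ for some $\epsilon>0$ and all $k$. Then $B$ can be defined on an enlarged probability space so that
\begin{align}
n(\hTheta_n-\Theta)&=B(n)V^{1/2}+o(\sqrt n)\quad a.s.,\label{eq:sa1}\\
n(\hrho_n-v)&=W(n)+o(\|B(n)\|+\sqrt n)\quad a.s.,\label{eq:sa2}\\
\max_{m\le n}\|N_m-mv-W(m)\|&=o_P(\sqrt n).\label{eq:sa3}
\end{align}
\end{description}
\end{theorem}

\begin{remark}\label{rem:slip}\rm
In \cite{Zhang26}, \eqref{eq:sa2} is printed with $\|W(n)\|$ in place of $\|B(n)\|$. The derivation given there yields \eqref{eq:sa2}, and the printed form can fail. Take $K=2$, standard normal responses, sample means as estimators, and $\rho_1(y)=\frac12+f(y_1)$. Here $f$ is continuous, $|f|<\frac12$, and $f(y)=y(\log\log|y|^{-1})^{-1/4}$ for small $y\ne0$. Then $\dot\rho=0$ and $W\equiv0$, so the printed form asserts that $\hrho_n-v=o(n^{-1/2})$ a.s. But almost surely $\htheta_{n,1}\ge\sqrt{n^{-1}\log\log n}$ infinitely often, and for large such $n$ we have $\sqrt n(\hrho_{n,1}-\frac12)\ge(\log\log n)^{1/4}$. The correction affects none of the other conclusions.
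\end{remark}

\section{Concluding remarks}

After consistency, the allocation rule enters the proof only through Lemma~\ref{lem:key}. That lemma gives both the almost sure rate (take $h=1$) and the uniform $o_P(\sqrt n)$ bound (let $h\to0$). No preliminary rate for $N_n$ is needed, and neither is a limit law for the assignment martingale. We have not revisited the results of \cite{Zhang26} on designs that need not be efficient, or his computation of the selection bias of the ERADE. The theorems above do not depend on them.

\appendix
\section{Proofs of the asymptotic properties}

Conditions \ref{conA} and \ref{conB} are in force throughout. For a sequence $Y=(Y_m)_{m\ge0}$ of random vectors and $0<h\le1$, put
\[
Y_n^*=\max_{m\le n}\|Y_m\|,\qquad w_n(Y,h)=\max\big\{\|Y_j-Y_i\|:0\le i\le j\le n,\ j-i\le\lceil hn\rceil\big\}.
\]
Call $Y$ {\em equicontinuous} if $\lim_{h\to0}\limsup_n\pr(w_n(Y,h)>\epsilon\sqrt n)=0$ for every $\epsilon>0$. We use the following classical facts. The last one is needed only for Theorem~\ref{th:main}(c).
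\begin{description}
\item[\rm (F1)] A real martingale with $Y_0=0$ and increments bounded by $1$ satisfies $\pr(Y_n^*\ge x)\le2e^{-x^2/(2n)}$ for $x>0$ \citep{Hoeff63,Azuma67}.
\item[\rm (F2)] If $n^{-1/2}Y_{\fl{nt}}$ converges in distribution in the Skorohod space on $[0,1]$ to a continuous process, then $Y_n^*=O_P(\sqrt n)$ and $Y$ is equicontinuous \citep{Bill99}.
\item[\rm (F3)] Let $S(j)$ be the partial sums of centred i.i.d.\ vectors with covariance matrix $\Gamma$. Then $S(j)=O(\sqrt{j\log\log j})$ a.s.\ \citep{HW41}. Also $n^{-1/2}S(\fl{nt})\tod\beta(t)\Gamma^{1/2}$, where $\beta$ is a standard Brownian motion (Donsker's theorem).
\item[\rm (F4)] If these vectors have a moment of order $2+\epsilon$, then on an enlarged space $\beta$ can be chosen so that $S(j)=\beta(j)\Gamma^{1/2}+o(\sqrt j)$ a.s.\ \citep{Einmahl87}.
\end{description}
Remainders are handled by the observation that
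\begin{equation}\label{eq:rem}
\|R_m\|=o(\|Y_m\|+\sqrt m)\ \text{a.s. and}\ Y_n^*=O_P(\sqrt n)\quad\Longrightarrow\quad R_n^*=o_P(\sqrt n).
\end{equation}
Indeed, for each $\epsilon>0$ we have $R_n^*\le C+\epsilon(Y_n^*+\sqrt n)$ for all $n$, with a finite random $C$.

\smallskip
The first two lemmas are standard. The first is the optional skipping principle \citep{Doob36,MP00}. Let $\eta_{j,k}$ be the response of the $j$th patient assigned to treatment $k$. If there is no such patient, let $\eta_{j,k}$ be a fresh independent copy of $\xi_{1,k}$.

\begin{lemma}\label{lem:skip}
The $\eta_{j,k}$ are independent, and $\eta_{j,k}$ has the law of $\xi_{1,k}$.
\end{lemma}

\noindent{\bf Proof.} Take bounded measurable functions $f_{j,k}$, all but finitely many equal to $1$, and set
\[
\Pi_n=\prod_k\Big(\prod_{j\le N_{n,k}}f_{j,k}(\eta_{j,k})\prod_{j>N_{n,k}}\ep f_{j,k}(\xi_{1,k})\Big).
\]
Each step replaces one factor $\ep f_{j,k}(\xi_{1,k})$ by $f_{j,k}(\xi_{n+1,k})$, with $(j,k)$ determined by $\mathscr F_n$ and $X_{n+1}$. So $\Pi_n$ is a bounded martingale. Its limit is $\ep[\prod f_{j,k}(\eta_{j,k})\mid\mathscr F_\infty]$, whence $\ep\prod f_{j,k}(\eta_{j,k})=\Pi_0$. $\Box$

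\begin{lemma}\label{lem:M}
The martingale $M_n=\sum_{m=1}^n(X_m-p_{m-1})$ is equicontinuous, and $M_n^*=O(\sqrt{n\log\log n})$ a.s.
\end{lemma}

\noindent{\bf Proof.} Let $\ell=\lceil hn\rceil$. Two times in $[0,n]$ at distance at most $\ell$ lie in a common block $[i\ell,(i+2)\ell]$ with $0\le i\le1/h$. Applying (F1) on each block gives
\[
\limsup_n\pr\big(w_n(M,h)>2\epsilon\sqrt n\big)\le2K(1+1/h)e^{-\epsilon^2/(4h)},
\]
which tends to $0$ with $h$. The rate follows from $\pr(M_{2^i}^*\ge2\sqrt{2^i\log i})\le2Ki^{-2}$ and the Borel--Cantelli lemma. $\Box$

\bigskip
\noindent{\bf The last-exit inequality.} With $S_k(j)=\sum_{i\le j}(\eta_{i,k}-\theta_k)$, Condition~\ref{conB} reads
\begin{equation}\label{eq:bah}
\htheta_{m,k}-\theta_k=S_k(N_{m,k})/N_{m,k}+o(N_{m,k}^{-1/2})\quad\text{a.s. on }\{N_{m,k}\to\infty\}.
\end{equation}
As observed by \cite{HZ04}, $\htheta_{m,k}$ always converges: it tends to $\theta_k$ if $N_{m,k}\to\infty$, and otherwise it is eventually constant. Hence $\hrho_m$ converges a.s.\ to a random $u\in(0,1)^K$. Since $N_n=\sum_{m<n}p_m+M_n$, we have, for every design,
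\begin{equation}\label{eq:id}
D_n=\sum_{m=0}^{n-1}(p_m-u)+U_n,\qquad U_n:=M_n-n(\hrho_n-u)=o(n)\quad\text{a.s.}
\end{equation}
The coordinates of $D_m$ sum to zero and are at most $m$ in absolute value, so
\begin{equation}\label{eq:triv}
\|D_m\|\le m,\qquad\|D_m\|\le K\max_kD_{m,k}.
\end{equation}

Suppose that $D_{\tau,k}>c\ge0$. Let $\sigma$ be the last time before $\tau$ with $D_{\sigma,k}\le c$; it exists because $D_0=0$. Then $D_{m,k}>c$ for $\sigma<m\le\tau$, and \eqref{eq:id} gives
\begin{equation}\label{eq:exit}
D_{\tau,k}\le c+1+\sum_{\sigma<m<\tau}(p_{m,k}-u_k)+U_{\tau,k}-U_{\sigma,k}.
\end{equation}
The next two lemmas apply \eqref{eq:exit} on a fixed sample path. We write them for Condition~\ref{conC}. Under Condition C$'$, change the signs of $D_m$, $U_m$, $p_m-u$ and $\hrho_m-u$ throughout.

\begin{lemma}\label{lem:cons}
{\rm (i)} If $D_n=o(n)$ a.s., then $N_n/n\to v$, $\hTheta_n\to\Theta$ and $u=v$ a.s.

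{\rm (ii)} If \eqref{eq:C} and {\rm (C1)} hold, then $D_n=o(n)$ a.s.
\end{lemma}

\noindent{\bf Proof.} (i) We have $N_n/n\to u$, so every $N_{n,k}\to\infty$. Hence $\hTheta_n\to\Theta$ and $u=v$.

(ii) We may assume $\lambda_0\ge0$. Let $b=\limsup_m\max_kD_{m,k}/m\in[0,1]$. By \eqref{eq:C}, (C1) and \eqref{eq:triv}, there are $\epsilon_m\ge0$ tending to $0$ such that $p_{m,k}-u_k\le\lambda_0b+\epsilon_m$ whenever $D_{m,k}>L_0$. So \eqref{eq:exit} with $c=L_0$ gives, for all $\tau$ and $k$,
\[
D_{\tau,k}\le L_0+1+\lambda_0b\tau+\sum_{m<\tau}\epsilon_m+2U_\tau^*=\lambda_0b\tau+o(\tau).
\]
Thus $b\le\lambda_0b$, which forces $b=0$. Now use \eqref{eq:triv}. $\Box$

\bigskip
From now on Condition~\ref{conC} is assumed. Then $u=v$ and $U=M-Z$, where
\[
Z_m=m(\hrho_m-v).
\]
The following inequality is the heart of the proof.

\begin{lemma}\label{lem:key}
For each $h\in(0,1]$ there is a finite random variable $C_h$ such that, almost surely,
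\[
D_n^*\le K\big\{C_h+hZ_n^*+2w_n(U,h)\big\}\qquad\text{for all }n\ge1.
\]
\end{lemma}

\noindent{\bf Proof.} By Lemma~\ref{lem:cons}, (C1) and (C2), there is a finite random $m_0$ such that $\lambda_{m,k}\le-(2K+3/h)$ and $\gamma_{m,k}\le1$ for all $m\ge m_0$ and all $k$. Put $C_h=2(m_0+L_0+1)$.

Fix $n$, and write $w=w_n(U,h)$ and $\ell=\lceil hn\rceil$. Let $a=D_{\tau,k}$ be the largest of the numbers $D_{m,j}$ with $m\le n$ and $j\le K$. Then $D_n^*\le Ka$ by \eqref{eq:triv}. So it suffices to rule out
\begin{equation}\label{eq:contra}
a>C_h+hZ_n^*+2w .
\end{equation}
Assume \eqref{eq:contra} and apply \eqref{eq:exit} with $c=a/2$. For $\sigma<m<\tau$ we have $m\ge D_{m,k}>a/2>m_0+L_0$. Hence \eqref{eq:C} gives
\[
m(p_{m,k}-v_k)\le-\Big(2K+\frac3h\Big)\frac a2+Ka+Z_n^*\le-\frac a{2h}\le-\frac wh .
\]
Since $hm\le\ell$, each of the $\tau-\sigma-1$ terms of the sum in \eqref{eq:exit} is at most $-w/\ell$. On the other hand, cutting $[\sigma,\tau]$ into pieces of length at most $\ell$ gives
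\[
U_{\tau,k}-U_{\sigma,k}\le\Big\lceil\frac{\tau-\sigma}\ell\Big\rceil w\le w+(\tau-\sigma-1)\frac w\ell .
\]
So \eqref{eq:exit} yields $a\le a/2+1+w$. That is, $a\le2+2w$, which contradicts \eqref{eq:contra}. $\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{th:main}.} Put $Q_m=\big(S_1(N_{m,1})/v_1,\dots,S_K(N_{m,K})/v_K\big)$. By Lemma~\ref{lem:cons}, $\hTheta_m\to\Theta$ and $N_m/m\to v$ a.s. So \eqref{eq:bah} and the differentiability of $\rho$ at $\Theta$ give, almost surely,
\begin{equation}\label{eq:lin}
m(\hTheta_m-\Theta)=Q_m+o(\|Q_m\|+\sqrt m),\qquad Z_m=Q_m\dot\rho+o(\|Q_m\|+\sqrt m).
\end{equation}
We shall also use the identity $N_m-mv=Z_m+D_m$.

\smallskip
(a) By Lemma~\ref{lem:skip} and (F3), $Q_n=O(\sqrt{n\log\log n})$ a.s. The same bound holds for $Z_n^*$ by \eqref{eq:lin}, and for $M_n^*$ by Lemma~\ref{lem:M}. It therefore holds for $D_n^*$, by Lemma~\ref{lem:key} with $h=1$.

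\smallskip
(b) By Lemma~\ref{lem:skip} and (F3), the processes $n^{-1/2}S_k(\fl{nt})$ converge jointly to $\beta_k(t)V_k^{1/2}$, where the $\beta_k$ are independent standard Brownian motions. In particular each $S_k$ is equicontinuous. As $\sup_{t\le1}|N_{\fl{nt},k}-\fl{nv_kt}|=o(n)$ a.s., replacing $S_k(N_{\fl{nt},k})$ by $S_k(\fl{nv_kt})$ costs $o_P(\sqrt n)$ uniformly in $t$. Hence
\begin{equation}\label{eq:B}
n^{-1/2}Q_{\fl{nt}}\tod B(t)V^{1/2},\qquad\text{where }B(t)=\big(v_k^{-1/2}\beta_k(v_kt)\big)_{k\le K}.
\end{equation}
By (F2), \eqref{eq:rem} and \eqref{eq:lin},
\begin{equation}\label{eq:joint}
n^{-1/2}\big(Z_{\fl{nt}},\ \fl{nt}(\hTheta_{\fl{nt}}-\Theta)\big)\tod\big(W(t),\,B(t)V^{1/2}\big).
\end{equation}
Thus $Z_n^*=O_P(\sqrt n)$ and $Z$ is equicontinuous. By Lemma~\ref{lem:M}, so is $U=M-Z$. Lemma~\ref{lem:key} now gives, for all $\epsilon>0$ and $h\in(0,1]$,
\[
\pr\big(D_n^*>4K\epsilon\sqrt n\big)\le\pr\big(C_h>\epsilon\sqrt n\big)+\pr\big(hZ_n^*>\epsilon\sqrt n\big)+\pr\big(w_n(U,h)>\epsilon\sqrt n\big).
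\]
Letting $n\to\infty$ and then $h\to0$ shows that $D_n^*=o_P(\sqrt n)$. So $Z_m$ may be replaced by $N_m-mv$ in \eqref{eq:joint}. Finally, the factors $\fl{nt}$ may be replaced by $nt$, because $\hTheta_m$ is a.s.\ bounded.

\smallskip
(c) Apply (F4) to the i.i.d.\ vectors $(\eta_{j,1},\dots,\eta_{j,K})-\Theta$. This gives independent standard Brownian motions $\beta_k$ with $S_k(j)=\beta_k(j)V_k^{1/2}+o(\sqrt j)$ a.s. Define $B$ from them as in \eqref{eq:B}.

By (a), $|N_{n,k}-nv_k|\le n^{2/3}$ for all large $n$, almost surely. By the reflection principle,
\[
\pr\Big(\sup_{|x|\le n^{2/3}}\|\beta_k(nv_k+x)-\beta_k(nv_k)\|>n^{2/5}\Big)=O\big(e^{-n^{2/15}/2}\big),
\]
which is summable. Hence $Q_n=B(n)V^{1/2}+o(\sqrt n)$ a.s. Also by (a),
\[
(n/N_{n,k}-1/v_k)\,S_k(N_{n,k})=O(\log\log n)\quad\text{a.s.},
\]
so \eqref{eq:bah} gives \eqref{eq:sa1}. Differentiability of $\rho$ at $\Theta$ turns \eqref{eq:sa1} into \eqref{eq:sa2}. Lastly, \eqref{eq:sa3} follows from \eqref{eq:sa2}, \eqref{eq:rem} with $Y_m=B(m)$, and $D_n^*=o_P(\sqrt n)$. $\Box$

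\end{document}
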